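\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Lam}{\Lambda_N^{<(k)}}
\newcommand{\Om}{\Omega_N^k}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
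\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hurwitz correspondences on quotients of the homology of $\Mbar_{0,N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramadas showed that the $k$th dynamical degree $\Theta_k$ of a dominant Hurwitz correspondence on $\M_{0,N}$ is its spectral radius on a certain quotient $\Om$ of $H_{2k}(\Mbar_{0,N})$. We bound the eigenvalues on the kernel of this quotient by $\Theta_0^{1/(k+1)}\Theta_{k+1}^{k/(k+1)}$, and show that Hurwitz correspondences act on $\Om$ with Zariski dense image. It follows that $\Om$ is the unique smallest quotient that computes $\Theta_k$, and that the largest degree of $\Theta_k$ over $\Q$ is exactly $\sum_{j\le N-3-k}\binom{N-1}{j}$. We apply these results to Ramadas's conjecture on alternate compactifications of $\M_{0,N}$.
\end{abstract}

\maketitle

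\section{Introduction}

Let $\bP$ be a set with $N\ge5$ elements, and let $\M_{0,N}$ be the moduli space of $\bP$-marked smooth genus zero curves. Its dimension is $n=N-3$. A family $\Gamma$ of all branched covers of a given type between two such curves has a target map $\pi_1$ and a source map $\pi_2$ to $\M_{0,N}$. The multivalued map $\pi_2\circ\pi_1^{-1}$ is a \emph{Hurwitz correspondence}. Koch \cite{Koch} showed that Thurston's pullback map on Teichm\"uller space descends to such a correspondence. When $\pi_2$ is dominant, the growth of $k$-cycles under iteration is measured by the \emph{dynamical degree} $\Theta_k$.

The first computations of these numbers on the stable curves compactification $\Mbar_{0,N}$ are due to Koch and Roeder \cite{KR}. The general theory is due to Ramadas. Let $\Lam\subseteq H_{2k}(\Mbar_{0,N})$ be spanned by the boundary strata that are products of two or more positive-dimensional moduli spaces, and set $\Om=H_{2k}(\Mbar_{0,N})/\Lam$. Write $\rad(\Gamma,V)$ for the spectral radius of $[\Gamma]_*$ on $V$. The main theorem of \cite{R1} is that
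\begin{equation}\label{eq:old}
\rad(\Gamma,\Lam)\le\rad(\Gamma,\Om)=\Theta_k .
\end{equation}
In \cite{R4} Ramadas identified the dual of $\Om$ with the span of the pullbacks of $\kappa_k$, and found that for $k\ge1$ its dimension is
\[
\omega_k:=\sum_{j=0}^{n-k}\binom{N-1}{j}.
\]
So $\Theta_k$ has degree at most $\omega_k$ over $\Q$. She also proved that $\Theta_k$ is nonincreasing in $k$ \cite{R2}, and found smaller stable models for correspondences that resemble those of polynomials \cite{R3}.

We sharpen both halves of \eqref{eq:old}. The subspace $\Lam$ is nonzero for $2\le k\le n-1$, and in this range we prove:

\medskip
\noindent\textbf{Theorem \ref{thm:gap}.} \textit{Let $\Gamma$ be a dominant Hurwitz correspondence. Then
\[
\rad(\Gamma,\Lam)\le\Theta_0^{1/(k+1)}\,\Theta_{k+1}^{k/(k+1)}.
\]
More generally, $\rad(\Gamma,\Lam)^{k+1-j}\le\Theta_j\,\Theta_{k+1}^{k-j}$ for every $0\le j\le k$.}
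\medskip

The case $j=k$ is the inequality in \eqref{eq:old}. Suppose the dynamical degrees are log-concave, as they are when $\Gamma^{-1}$ is a rational map. Then the case $j=0$ makes that inequality strict, unless $\Theta_0,\ldots,\Theta_{k+1}$ is a geometric progression (Corollary \ref{cor:gap}). The bound is attained for all $N$ and $k$ (Example \ref{ex:sharp}). Spectral gaps for general rational maps go back to \cite{DF,BFJ} on surfaces; see \cite{DangFavre,Hu} for higher dimensions. The usual hypothesis there is strict log-concavity, whereas the gap above may occur even when $\Theta_k^2=\Theta_{k-1}\Theta_{k+1}$.

We next turn to $\Om$, for $1\le k\le n-1$. We show that the correspondences attached to the covers $\zeta\mapsto\zeta^d$ already generate a Zariski dense subgroup of $\GL(\Om)$ (Theorem \ref{thm:dense}). Combining this with Theorem \ref{thm:gap}, we find all quotients for which Ramadas's theorem holds:

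\medskip
\noindent\textbf{Theorem \ref{thm:quotient}.} \textit{Let $Y\subseteq H_{2k}(\Mbar_{0,N},\R)$ be a subspace invariant under all dominant Hurwitz correspondences. Then $\Theta_k=\rad(\Gamma,H_{2k}(\Mbar_{0,N},\R)/Y)$ for all such $\Gamma$ if and only if $Y\subseteq\Lam\otimes\R$.}
\medskip

A single correspondence shows that the bound $\omega_k$ is optimal for all $k$ at once:

\medskip
\noindent\textbf{Theorem \ref{thm:generic}.} \textit{There is a branched covering of $S^2$ with $N$ postcritical points whose Hurwitz correspondence $\Gamma_N$ has the following properties for $1\le k\le n-1$. Its characteristic polynomial on $\Om$ has full symmetric Galois group, $\Theta_k$ has degree exactly $\omega_k$ over $\Q$, and $\rad(\Gamma_N,\Lam)<\Theta_k$.}
\medskip

For $N=7$, for instance, $\Theta_1,\Theta_2,\Theta_3$ have degrees $42,22,7$. As a consequence, every smooth projective model on which $\Gamma_N$ is $k$-stable has $h^{k,k}\ge\omega_k$ (Corollary \ref{cor:models}).

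For $k\ge n/2$, Ramadas found a space $X_N^\dagger$ of weighted stable curves with $H_{2k}(X_N^\dagger)=\Om$ on which all dominant Hurwitz correspondences are $k$-stable. For $k<n/2$ she asked three questions \cite[Section 10.1]{R1}. The first two, posed there as equivalent, ask for an alternate compactification obtained from $\Mbar_{0,N}$ by a morphism with kernel $\Lam$ on $H_{2k}$. The third asks for any alternate smooth compactification on which all the correspondences are $k$-stable. She answered the first two negatively for modular compactifications, and conjectured that all three answers are negative.

We confirm the conjecture for the second question, among all normal projective varieties (Proposition \ref{prop:Q2}). We confirm it for the third among all spaces of weighted stable curves (Theorem \ref{thm:hassett}), so the range $k\ge n/2$ for $X_N^\dagger$ cannot be extended to any smaller positive $k$. Without a restriction of this kind the third part of the conjecture is false, as a blow-up of $\Mbar_{0,N}$ shows (Theorem \ref{thm:blowup}). We do not decide the third question among contractions of $\Mbar_{0,N}$ other than spaces of weighted stable curves, and we treat the first question only in the form of the second.

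\medskip
\noindent\textbf{Outline.} Section \ref{sec:background} collects the results that we quote. Section \ref{sec:gap} bounds the eigenvalues on $\Lam$. Section \ref{sec:dense} proves density in $\GL(\Om)$, and Section \ref{sec:optimal} combines the two. Section \ref{sec:compact} concerns compactifications.

\section{Conventions}

We work over $\C$. Homology has coefficients in $\Q$ unless stated otherwise, and is identified with cohomology by Poincar\'e duality. Compactifications are projective. The spectral radius on the zero space is $0$.

We fix an ample class $\hh$ on $\Mbar_{0,N}$. The notation $A\lesssim B$ means $A\le CB$, where $C$ denotes a positive constant depending only on $N$ and $\hh$. In particular $C$ is independent of the correspondence and of the degree of the covers.

\section{$\Mbar_{0,N}$ and Hurwitz correspondences}\label{sec:background}

\subsection{Boundary strata}
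Let $\Delta$ be the boundary divisor of $\Mbar_{0,N}$. Its components are the divisors $D_S=D_{\bP\setminus S}$, for $S\subset\bP$ with $2\le\abs S\le N-2$. A boundary stratum is a product of spaces of stable curves, one for each vertex of its dual tree. The strata span the homology, and the divisors $D_S$ generate the cohomology ring \cite{Keel}.

We use two standard facts about the cotangent class $\psi_i$ on a space of stable genus zero curves (see \cite{AC}).
\begin{enumerate}
\item[(P1)] The class $\psi_i$ is a combination of all the boundary divisors with strictly positive coefficients. (Average the expressions $\psi_i=\sum_{i\in S,\ j,l\notin S}D_S$ over $j,l$.)
\item[(P2)] If $\mu$ is a forgetful map, then $\psi_i-\mu^*\psi_i$ is a sum of boundary divisors.
\end{enumerate}

Following \cite{R4}, a stratum has \newword{type I} if exactly one vertex has valence at least four, and \newword{type II} if two or more do. Thus $\Lam$ is spanned by the $k$-dimensional strata of type II. The large vertex of a $k$-dimensional type I stratum divides $\bP$ into $k+3$ \newword{blocks}. For $U\subseteq\bP$ with $\abs U\ge k+3$, let $\kappa_k^U$ be the pullback of $\kappa_k$ from $\Mbar_{0,U}$.

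\begin{thm}[{\cite[Theorems A and C, and Section 2.1]{R4}}]\label{thm:kappa}
Let $1\le k\le n$. The common annihilator of the classes $\kappa_k^U$ is $\Lam$, and $\dim\Om=\omega_k$. On a type I stratum, $\kappa_k^U$ has degree $1$ if $U$ meets every block, and degree $0$ otherwise.
\end{thm}

Given weights $\epsilon_i\in\Q\cap(0,1]$ with sum greater than $2$, there is a smooth projective \newword{Hassett space} $X$ of weighted stable curves, with a reduction morphism $\rho:\Mbar_{0,N}\to X$ \cite{Hassett}. Call a set \newword{light} if its weight is at most $1$, and \newword{heavy} otherwise. The map $\rho$ collapses the light side of each node, and keeps the nodes with two heavy sides.

\begin{lem}[{\cite[Lemmas 6.12 and 10.9]{R1}}]\label{lem:kernel}
The kernel of $\rho_*$ is spanned by the strata having a vertex of valence at least four on the light side of some edge.
\end{lem}

\subsection{Hurwitz correspondences}
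A \newword{Hurwitz space} parametrizes maps $f$ from a marked smooth genus zero curve to a $\bP$-marked one, such that the branch values are marked and marked points map to marked points. The degree, the branching, and the image and local degree of each marked point are prescribed. We assume that the labels on the source include a copy of $\bP$.

A \newword{Hurwitz correspondence} is a nonempty union $\Gamma$ of connected components of such a space. The map $\pi_1:\Gamma\to\M_{0,N}$ records the target, and is a finite covering. The map $\pi_2:\Gamma\to\M_{0,N}$ records the $\bP$-marked source. We call $\Gamma$ \newword{dominant} if $\pi_2$ is dominant on each component. Using any smooth compactification of $\Gamma$ to which both maps extend, set
\[
[\Gamma]_*=(\pi_2)_*\pi_1^*,\qquad \deg_j(\Gamma)=\pi_1^*\hh^{n-j}\cdot\pi_2^*\hh^{j}.
\]

The composite $\Gamma'\circ\Gamma$ is the fibered product over $\M_{0,N}$. By composing covers, each of its components covers a component of a Hurwitz space. So, as a cycle, it is a positive combination of connected Hurwitz correspondences, which are dominant if $\Gamma$ and $\Gamma'$ are.

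For dominant $\Gamma$, the \newword{dynamical degrees} are $\Theta_j=\lim_m\deg_j(\Gamma^m)^{1/m}$. They can be computed on any smooth projective birational model $X$ \cite{Truong,R2}. We say $\Gamma$ is \newword{$k$-stable} on $X$ if $[\Gamma^m]^*=([\Gamma]^*)^m$ on $H^{k,k}(X)$ for all $m$. If $\Gamma$ is connected, then $j\mapsto\deg_j(\Gamma)$ is log-concave by the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz}.

\begin{thm}[{\cite[Proposition 8.1, Theorems 9.6 and 10.6]{R1}}]\label{thm:R}
On $H_{2k}(\Mbar_{0,N})$ we have $[\Gamma'\circ\Gamma]_*=[\Gamma']_*[\Gamma]_*$, and $[\Gamma]_*$ preserves $\Lam$. If $\Gamma$ is dominant, then $\Theta_k=\rad(\Gamma,H_{2k}(\Mbar_{0,N}))=\rad(\Gamma,\Om)$.
\end{thm}

The statement on composition is due to Koch, Ramadas and Speyer.

\subsection{Admissible covers}\label{sec:adm}
Marking all of $f^{-1}(\bP)$ multiplies the cycle $[\Gamma]$ by a positive integer. We pass to such \emph{fully marked} spaces when convenient, and divide by this integer without comment. Let $\Gbar$ be the normalization of the closure of the fully marked space in the space of admissible covers (\cite{HM}, \cite[Section 7]{R1}). It is smooth and projective, it carries a family of admissible covers, and $\pi_1,\pi_2$ extend to it. In suitable local coordinates $\pi_1$ is
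\begin{equation}\label{eq:local}
(s_1,\ldots,s_m,u)\longmapsto(t_1,\ldots,t_m,u)=(s_1^{\ell_1},\ldots,s_m^{\ell_m},u),
\end{equation}
where $t_i$ is the smoothing parameter of the $i$th node of the target. A node of local degree $r$ above this node has a smoothing parameter $\xi$ with $\xi^r=t_i$, up to a unit. In particular $\pi_1$ is finite and flat, so $[\Gamma]_*$ preserves effective classes.

\section{The eigenvalues on $\Lam$ are bounded by the other dynamical degrees}\label{sec:gap}

In this section $2\le k\le n-1$. The idea is that a source curve over a type II stratum contributes to the pushforward only if it has a node. The local degrees at its nodes limit how fast it moves along the boundary. The same local degrees control how fast it leaves the boundary, and this extra direction is counted by $\deg_{k+1}$. The comparison of $\psi$ classes in Step 1 below adapts to nodes the one made at marked points in \cite{R2}.

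\begin{prop}\label{prop:uniform}
For every Hurwitz correspondence $\Gamma$ and every $k$-dimensional stratum $T$ of type II,
\[
\hh^k\cdot[\Gamma]_*[T]\lesssim\deg_0(\Gamma)^{1/(k+1)}\deg_{k+1}(\Gamma)^{k/(k+1)}.
\]
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is fully marked. Let $\tau$ be the dual tree of $T$. For an edge $e$ of $\tau$, let $D_e\supseteq T$ be the corresponding divisor. Write $\pi_1^*D_e=\sum_E\ell_EE$, with $E$ prime, and set
\[
\lambda_E=\ord_E(\pi_2^*\Delta)/\ell_E .
\]
Write $\pi_1^*[T]=\sum_Jm_J[J]$, with $J$ irreducible. By \eqref{eq:local}, the $E$ and $J$ are smooth, and for each $e$ the variety $J$ lies in exactly one component $E(J,e)$ of $\pi_1^{-1}(D_e)$. Set
\[
p_J=m_J\int_J\pi_1^*\hh^k,\qquad q_J=m_J\int_J\pi_2^*\hh^k,\qquad\lambda_J=\sum_e\lambda_{E(J,e)}.
\]
We must bound $\sum_Jq_J$. The projection formula gives $\sum_Jp_J\lesssim\deg_0(\Gamma)$.

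\smallskip
\noindent\textit{Step 1. $q_J\lesssim\lambda_J^k\,p_J$.}

Consider the admissible cover at a general point of $J$. Let $\sigma$ be the dual tree of its source after we forget the labels outside $\bP$ and stabilize. Each vertex $v$ of $\sigma$ is a component $C_v$ of the fully marked source, and covers one component of the target.

Suppose $\sigma$ has a single vertex $v$. The marked curve $C_v$ is determined, up to finitely many choices, by the component below it. Since $T$ has type II, that component has fewer than $k$ moduli. So $\dim\pi_2(J)<k$ and $q_J=0$.

Otherwise, choose at each vertex $v$ an incident edge of $\sigma$. It corresponds to a node $\eta_v\in C_v$ of the fully marked source, with at least two labels of $\bP$ on each side. Let $r_v$ be the local degree at $\eta_v$, and let $e_v$ be the edge of $\tau$ below it. Wherever $\eta_v$ persists, the stabilized source is singular. Hence the smoothing parameter of $\eta_v$ divides the local equation of $\pi_2^*\Delta$. By Section \ref{sec:adm},
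\begin{equation}\label{eq:stretch}
1/r_v\le\lambda_{E(J,e_v)}\le\lambda_J .
\end{equation}

Let $M_v$ be the space of stable curves marked by the flags of $\sigma$ at $v$. Let $\widetilde M_v$ be the one marked by all special points of $C_v$ in the fully marked source. Then $\pi_2|_J$ factors as
\[
J\longrightarrow\prod_v\widetilde M_v\longrightarrow\prod_vM_v\hookrightarrow\Mbar_{0,N}.
\]
The general point of $J$ maps to the interior of every factor, so boundary divisors of $M_v$ and $\widetilde M_v$ pull back to effective divisors on $J$.

The restriction of $\hh$ to $\prod M_v$ is a sum of classes $\hh_v$ from the factors. Let $\psi_v$ and $\widetilde\psi_v$ be the cotangent classes at $\eta_v$ on $M_v$ and $\widetilde M_v$. Let $\overline\psi_v$ be the cotangent class on $T$ of the branch below $\eta_v\in C_v$. The cover identifies the $r_v$th power of the cotangent line upstairs with the cotangent line downstairs. Write $\le$ when the difference is an effective $\Q$-divisor class on $J$. By (P1) and (P2),
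\[
\hh_v\le C\psi_v\le C\widetilde\psi_v=\frac{C}{r_v}\,\pi_1^*\overline\psi_v\le\frac{C'}{r_v}\,\pi_1^*\hh .
\]
The constants depend only on $\hh$ and the $\bP$-marked trees $\sigma$ and $\tau$, of which there are finitely many. Summing over $v$ and using \eqref{eq:stretch} gives $\pi_2^*\hh\le C\lambda_J\pi_1^*\hh$ on $J$. For nef classes $B\le A$ on $J$ we have $A^k-B^k=(A-B)\sum_iA^iB^{k-1-i}\ge0$. This proves Step 1.

\smallskip
\noindent\textit{Step 2. $\sum_J\lambda_Jq_J\lesssim\deg_{k+1}(\Gamma)$.}

Fix an edge $e$. Inside $D_e$, the stratum $T$ is a component of a complete intersection of divisors in a multiple of $\hh$. So $C\hh^{n-1-k}-[T]$ is an effective class on $D_e$. Each map $E\to D_e$ is finite and flat, and by \eqref{eq:local} we have $\ell_E\,(\pi_1|_E)^*[T]=\sum_{J\subseteq E}m_J[J]$. As $\pi_2^*\hh$ is nef,
\[
\sum_{J\subseteq E}q_J\lesssim\ell_E\,E\cdot\pi_1^*\hh^{n-1-k}\cdot\pi_2^*\hh^k .
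\]
Multiply by $\lambda_E$ and sum over $E$. Since $\sum_E\lambda_E\ell_EE\le\pi_2^*\Delta$, and $C\hh-\Delta$ is ample for large $C$,
\[
\sum_J\lambda_{E(J,e)}\,q_J\lesssim\pi_2^*\Delta\cdot\pi_1^*\hh^{n-1-k}\cdot\pi_2^*\hh^k\lesssim\deg_{k+1}(\Gamma).
\]
Now sum over $e$.

\smallskip
By Step 1, $q_J^{k+1}\lesssim p_J(\lambda_Jq_J)^k$. H\"older's inequality gives
\[
\sum_Jq_J\lesssim\Big(\sum_Jp_J\Big)^{1/(k+1)}\Big(\sum_J\lambda_Jq_J\Big)^{k/(k+1)},
\]
and Step 2 completes the proof.
\end{proof}

\begin{thm}\label{thm:gap}
Let $\Gamma$ be a dominant Hurwitz correspondence. For every $0\le j\le k$,
\[
\rad(\Gamma,\Lam)^{k+1-j}\le\Theta_j\,\Theta_{k+1}^{k-j}.
\]
\end{thm}

\begin{proof}
Set $\theta=1/(k+1-j)$, and let $T$ be a $k$-dimensional type II stratum. For a connected dominant correspondence $\Gamma'$, log-concavity gives $\deg_j^{k+1}\ge\deg_0^{k+1-j}\deg_{k+1}^j$. So Proposition \ref{prop:uniform} implies
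\[
\hh^k\cdot[\Gamma']_*[T]\lesssim\deg_j(\Gamma')^\theta\deg_{k+1}(\Gamma')^{1-\theta}.
\]
By H\"older's inequality this holds, with the same constant, for positive combinations of connected correspondences. In particular it holds for every iterate $\Gamma^m$.

The class $[\Gamma^m]_*[T]=[\Gamma]_*^m[T]$ is effective. Since $H^{2k}(\Mbar_{0,N})$ is spanned by products of ample classes, the norm of an effective class is at most a constant times its degree. Take $m$th roots and let $m\to\infty$. The classes $[T]$ span $\Lam$, so the theorem follows.
\end{proof}

\begin{cor}\label{cor:gap}
Suppose the sequence $\Theta_j$ is log-concave, which holds if all iterates of $\Gamma$ are connected. Then $\rad(\Gamma,\Lam)<\Theta_k$, unless $\Theta_0,\ldots,\Theta_{k+1}$ is a geometric progression.
\end{cor}

\begin{proof}
A concave function on $\{0,\ldots,k+1\}$ lies strictly above its chord at $k$, unless it is affine.
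\end{proof}

\section{Hurwitz correspondences are Zariski dense in $\GL(\Om)$}\label{sec:dense}

In this section $1\le k\le n-1$ and $c=n-k$.

\subsection{A polynomial model for $\Om$}
We work with polynomials of degree at most one in each of the variables $x_i$, $i\in\bP$. Set $y_i=x_i-1$, $x^U=\prod_{i\in U}x_i$ and $y^U=\prod_{i\in U}y_i$. For $\alpha\in H_{2k}(\Mbar_{0,N})$ define
\[
z(\alpha)=\sum_{\abs U\ge k+3}(\alpha\cdot\kappa_k^U)\,y^U .
\]
By Theorem \ref{thm:kappa}, the kernel of $z$ is $\Lam$, and for a type I stratum $T$,
\begin{equation}\label{eq:zT}
z([T])=\prod_{\text{blocks }B}(x^B-1).
\end{equation}
Pushing forward along a forgetful map sets the forgotten variables $x_i$ equal to $1$.

Let $*$ be the linear involution $x^S\mapsto x^{\bP\setminus S}$. Let $W$ be the space of polynomials $z$ with $z^*=(-1)^{k+1}z$ that involve only monomials $y^U$ with $\abs U\ge k+2$. It contains the polynomials \eqref{eq:zT}. For $U\subsetneq\bP$ with $\abs U\ge k+2$, it also contains
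\[
w_U:=y^U+(-1)^{k+1}(y^U)^*=y^U\big(1+(-1)^{k+1+\abs U}x^{\bP\setminus U}\big).
\]

\begin{lem}\label{lem:basis}
For each $a\in\bP$, the $w_U$ with $U\subseteq\bP\setminus\{a\}$ and $\abs U\ge k+2$ form a basis of $W$. The map $z$ induces an isomorphism $\Om\cong W$.
\end{lem}

\begin{proof}
By the symmetry under $*$, an element of $W$ is determined by its restriction to $x_a=0$. The involution multiplies the lowest part of a polynomial, if that part has degree $j$ in $y$, by $(-1)^j$. So elements of $W$ have no terms of degree $k+2$. Their restrictions to $x_a=0$ therefore lie in the span of the $y^U$ with $a\notin U$ and $\abs U\ge k+2$. Each such $y^U$ is the restriction of $w_U$. This gives the basis. It has $\omega_k$ elements, so the injection $\Om\to W$ is onto.
\end{proof}

\begin{lem}\label{lem:light}
Let $\rho:\Mbar_{0,N}\to X$ be the reduction to a Hassett space, and let $S$ be light with $k+2\le\abs S\le N-2$. Then for every $\beta\in H_{2k}(X)$, the coefficient of $x^S$ in $z(\rho^*\beta)$ is zero.
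\end{lem}

\begin{proof}
Let $\iota$ be the inclusion of $D_S$. Let $\psi$ and $\psi'$ be the cotangent classes at the node, on the sides of $S$ and $\bP\setminus S$. Consider the class
\[
\delta_S=\iota_*\sum_{i+j=k-1}\psi^i(-\psi')^j,
\]
familiar from Mumford's Riemann--Roch computation \cite{Mumford}. We claim that the coefficient of $x^S$ in $z(\alpha)$ is $\alpha\cdot\delta_S$. It is enough to check this on a $k$-dimensional stratum $T$.

If $T$ misses $D_S$, both numbers vanish. If $T\subseteq D_S$, then $\delta_S|_T=(-\psi')^k-\psi^k$. This has degree $(-1)^k$ if $T$ has type I and $S$ is a block, degree $-1$ if $T$ has type I and $\bP\setminus S$ is a block, and degree $0$ otherwise. If $T$ meets $D_S$ transversally, then $\delta_S|_T$ is pulled back from one factor of $T$, so it vanishes in type II. In type I the set $S$ is then a union of $m$ blocks, with $2\le m\le k+1$, and the degree is $(-1)^{k+1-m}$. All cases agree with \eqref{eq:zT}.

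Finally, $\dim\rho(D_S)\le N-\abs S-2<n-k$, so $\rho_*\delta_S=0$. Apply the projection formula.
\end{proof}

\subsection{Power correspondences}
Fix distinct $a,b\in\bP$. Placing them at $\infty$ and $0$ embeds $\M_{0,N}$ in the torus $(\C^*)^{\bP\setminus\{a,b\}}/\C^*$. Let $s_d$ be the $d$th power map of this torus.

\begin{Def}
The \newword{power correspondence} $\Gamma_{ab}(d)$ is the Hurwitz space of the covers $\zeta\mapsto\zeta^d$ branched over $a$ and $b$ that send each marked point to the point with the same label.
\end{Def}

Thus $\Gamma_{ab}(d)=s_d^{-1}(\M_{0,N})$, with $\pi_1=s_d$ and $\pi_2$ the open inclusion. For $d=2$, the inverse is the squaring map of \cite{KR}.

For $z\in W$ write $z|_{x_a=x_b=0}=\sum_Uz_Uy^U$, with $U\subseteq\bP\setminus\{a,b\}$. Set
\[
\pr_{ab}^j(z)=\sum_{\abs U=j}z_Uw_U\qquad(k+2\le j\le N-2).
\]
For $U\subseteq\bP\setminus\{a\}$ we have
\begin{equation}\label{eq:pr}
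\pr^j_{ab}(w_U)=
\begin{cases}
w_U&\text{if $b\notin U$ and $\abs U=j$,}\\
-w_{U\setminus\{b\}}&\text{if $b\in U$ and $\abs U=j+1$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For fixed $a,b$ these are mutually orthogonal idempotents. They are the spectral projections, other than the one for $t^c$, of the one-parameter group
\[
R_{ab}(t)=t^c\Big(1-\sum_j\pr^j_{ab}\Big)+\sum_jt^{N-2-j}\pr_{ab}^j\qquad(t\in\C^*).
\]

\begin{prop}\label{prop:power}
The pushforward $[\Gamma_{ab}(d)]_*$ acts on $\Om\cong W$ as $R_{ab}(d)$.
\end{prop}

\begin{proof}
Write $W=W'\oplus W''$, where $W'$ is spanned by the $w_U$ with $a,b\notin U$, and $W''$ is the common kernel of the $\pr_{ab}^j$. By Lemma \ref{lem:basis}, $W'$ consists of the $z\in W$ whose monomials $x^S$ contain both or neither of $x_a,x_b$.

Give $a,b$ weight $1$ and the other points weight $1/N$. The resulting Hassett space $X$ is the Losev--Manin space, a toric compactification of the torus above \cite{LM,Hassett}. We have $H_{2k}(\Mbar_{0,N})=\ker\rho_*\oplus\rho^*H_{2k}(X)$. By Lemma \ref{lem:kernel}, $z(\ker\rho_*)$ is spanned by the type I strata with $a,b$ in the same block, so it lies in $W'$. By Lemma \ref{lem:light}, $z(\rho^*H_{2k}(X))\subseteq W''$. Since $z$ is onto, both inclusions are equalities.

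\smallskip
\noindent\textit{The action on $W''$.} The map $s_d$ extends to $X$ and acts on $H^{2c}(X)$ by $d^c$. On a resolution of the graph of $s_d$, the map $\pi_2$ is birational and $\rho\pi_1=s_d\rho\pi_2$. Hence
\begin{equation}\label{eq:toric}
[\Gamma_{ab}(d)]_*\rho^*\beta=d^c\rho^*\beta\qquad(\beta\in H_{2k}(X)).
\end{equation}

\smallskip
\noindent\textit{The action on $W'$.} Take blocks $B_0,\ldots,B_{k+2}$ with $a,b\in B_0$. Choose a stratum $T$ with these blocks on which $a$ and $b$ share a trivalent vertex. An admissible cover over $T$ is $\zeta\mapsto\zeta^d$ over the component carrying $a$ and $b$, together with $d$ disjoint copies of the rest of the curve. A marking of the source is a map $\phi:\bP\setminus\{a,b\}\to\Z/d$ choosing a copy for each label. All nodes have local degree one, so $\pi_1$ is unramified over $T$. The $d^{N-2}$ maps $\phi$ occur equally often, and $\deg\pi_1=d^{N-3}$. Thus
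\[
[\Gamma_{ab}(d)]_*[T]=\frac1d\sum_\phi(g_\phi)_*[T],
\]
where $g_\phi$ is the diagonal $T\to T^d$, followed by gluing and by a forgetful map.

In the K\"unneth decomposition of the diagonal, the terms with two positive-dimensional factors glue to combinations of type II strata, and are killed by $z$. In each of the remaining $d$ terms just one copy moves. By \eqref{eq:zT}, $z((g_\phi)_*[T])$ lies in $W'$, and its restriction to $x_a=x_b=0$ is
\[
-\sum_{i\in\Z/d}\ \prod_{l=1}^{k+2}\big(x^{B_l\cap\phi^{-1}(i)}-1\big).
\]
The average of $x^{B\cap\phi^{-1}(i)}$ over $\phi$ is $\prod_{p\in B}(1+y_p/d)$, and different blocks are independent. So if $z([T])$ restricts to $F(y)$, then $z([\Gamma_{ab}(d)]_*[T])$ restricts to $d^{N-2}F(y/d)$. By linearity, $w_U\in W'$ is sent to $d^{N-2-\abs U}w_U$.
\end{proof}

\begin{ex}\label{ex:sharp}
The correspondence $\Gamma_{ab}(d)$ has $\Theta_j=d^{n-j}$. A divisor $D_S$ separating $a$ from $b$ is pulled back from the Losev--Manin space. For $2\le k\le n-1$ there is a type II stratum that is the intersection of $c$ such divisors. By \eqref{eq:toric} it has eigenvalue $d^c$, so equality holds in Theorem \ref{thm:gap}.

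Equality can also hold in the presence of a gap. Let $N\ge6$ and $k=n-1$. Choose disjoint pairs $\{a_i,b_i\}$ for $i=1,2,3$, and let $\Gamma=\Gamma_{a_3b_3}(2)\circ\Gamma_{a_2b_2}(2)\circ\Gamma_{a_1b_1}(2)$. Then $\Theta_0=8^n$ and $\Theta_n=1$, so Theorem \ref{thm:gap} gives $\rad(\Gamma,\Lam)\le8$. Any type II divisor that separates all three pairs has eigenvalue $8$. On the other hand, the vectors $w_i=w_{\bP\setminus\{a_i,b_i\}}$ are independent, and $R_{a_jb_j}(2)$ fixes $w_j$ and sends $w_i$ to $2w_i+w_j$ for $i\ne j$. So $\Gamma$ acts on their span by
\[
\begin{pmatrix}4&4&4\\2&6&6\\3&5&9\end{pmatrix}.
\]
Every row sum is at least $12$, so $\Theta_k\ge12$.
\end{ex}

\subsection{The group generated}
Let $G\subseteq\GL(W_\C)$ be the closed subgroup generated by all the $R_{ab}(t)$. It is connected. It is the Zariski closure of the group generated by the power correspondences.

\begin{lem}\label{lem:irred}
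The group $G$ acts irreducibly on $W_\C$.
\end{lem}

\begin{proof}
Let $Y\ne0$ be an invariant subspace. It is invariant under every $\pr^j_{ab}$.

\smallskip
\noindent\textit{Step 1. $Y$ contains some $w_U$ with $\abs U\le N-2$.}

By \eqref{eq:pr}, a vector killed by all the $\pr_{ab}^j$ is, for each $a$, a multiple of $v_a=\sum_{U\not\ni a}w_U$. For $\abs S=k+3$, the coefficient of $y^S$ in $v_a$ is $-1$ if $a\in S$, and is $2-(k+3)=-(k+1)$ if $a\notin S$. Since $k\ge1$ and $k+3<N$, the vectors $v_a$ and $v_{a'}$ are not proportional for $a\ne a'$. So some $\pr_{ab}^j$ is nonzero on $Y$.

Thus $Y$ contains a nonzero combination of the $w_U$ with $a\notin U$ and $\abs U=j\le N-2$. Pick $U$ that occurs in it. Applying $\pr^j_{ab'}$ for each $b'\notin U\cup\{a\}$ removes all the other terms.

\smallskip
\noindent\textit{Step 2. $Y$ contains every $w_U$ with $\abs U\le N-2$.}

If $w_U\in Y$, then by \eqref{eq:pr} we have $w_{U'}\in Y$ for all $U'\subseteq U$ with $\abs{U'}\ge k+2$. If $\abs U=k+2$ and $a,b\in U$, then $w_U$ restricts to $y^{U\setminus\{a,b\}}(1-x^{\bP\setminus U})$ on $x_a=x_b=0$, so
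\[
\pr_{ab}^{N-2}(w_U)=-w_{\bP\setminus\{a,b\}}.
\]
Hence the set of pairs $\{a,b\}$ with $w_{\bP\setminus\{a,b\}}\in Y$ is nonempty, and with each pair it contains all pairs disjoint from it. Since $N\ge5$, it contains every pair.

\smallskip
By Step 2 and Lemma \ref{lem:basis}, for each $a$ the space $Y$ contains the hyperplane on which the coefficient of $x^{\bP\setminus\{a\}}$ vanishes. In \eqref{eq:zT} this coefficient is nonzero exactly when $\{a\}$ is a block. So these hyperplanes are distinct, and $Y=W_\C$.
\end{proof}

\begin{thm}\label{thm:dense}
We have $G=\GL(W_\C)$. That is, the power correspondences generate a Zariski dense subgroup of $\GL(\Om)$.
\end{thm}

\begin{proof}
Fix $a$ and set $A=\bP\setminus\{a\}$. By \eqref{eq:pr}, the groups $R_{ab}$ with $b\in A$ are all triangular in the basis $\{w_U\}_{U\subseteq A}$. They generate a connected solvable subgroup of $G$. A maximal torus $\mathbb T$ of this subgroup maps isomorphically onto its image in the diagonal matrices \cite[Theorem 10.6]{Borel}. That image is a quotient of $(\C^*)^A$, so the characters of $\mathbb T$ embed in $\Z^A$. Reading off the diagonal entries, the weights of $\mathbb T$ on $W_\C$ are
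\[
\chi_U=c\,\mathbf 1_A-m_U\mathbf 1_{A\setminus U},\qquad m_U=\abs U-k-1\ge1 .
\]
They are distinct. Let $v_U$ be the corresponding eigenvectors, and let $E_{UU'}$ be the matrix unit sending $v_{U'}$ to $v_U$.

We claim that for $U\ne A$, the equation $\chi_A-\chi_U=\chi_{U'}-\chi_{U''}$ forces $U'=A$ and $U''=U$. It reads
\[
m_U\mathbf 1_{A\setminus U}=m_{U''}\mathbf 1_{A\setminus U''}-m_{U'}\mathbf 1_{A\setminus U'}.
\]
The left side is nonnegative and nonzero, so $U''\subsetneq U'$. Then $m_{U''}<m_{U'}$, and the right side is negative on $A\setminus U'$. Hence $U'=A$, and then $U''=U$. So $E_{UA}$ and $E_{AU}$ each span a full weight space of $\mathbb T$ in $\mathfrak{gl}(W_\C)$.

The Lie algebra $\mathfrak g$ of $G$ is spanned by weight vectors for $\mathbb T$. Let $Y$ be the span of $v_A$ and of those $v_U$, $U\ne A$, for which $E_{UA}\in\mathfrak g$. We show that every weight vector $\xi\in\mathfrak g$ preserves $Y$. This is clear if $\xi$ is diagonal, or a multiple of some $E_{UA}$ or $E_{AU}$. Otherwise, by the claim, row $A$ and column $A$ of $\xi$ are zero. Then $\xi v_U$ is a multiple of a single $v_{U'}$, and $[\xi,E_{UA}]$ is the same multiple of $E_{U'A}$. So $\xi Y\subseteq Y$.

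By Lemma \ref{lem:irred}, every $E_{UA}$ with $U\ne A$ lies in $\mathfrak g$. The same argument for the dual representation shows that every such $E_{AU}$ does. These generate $\mathfrak{sl}(W_\C)$. Finally, $\det R_{ab}(t)$ is a positive power of $t$.
\end{proof}

\section{$\Om$ is the smallest quotient that computes the dynamical degree}\label{sec:optimal}

That a Zariski dense subgroup contains elements with generic Galois group is a principle of Prasad and Rapinchuk \cite{PR}. Here it follows directly from Hilbert's irreducibility theorem.

\begin{thm}\label{thm:generic}
There is a connected dominant Hurwitz correspondence $\Gamma_N$, attached to a branched covering of $S^2$ with postcritical set $\bP$, such that for all $1\le k\le n-1$:
\begin{enumerate}[(i)]
\item the characteristic polynomial of $[\Gamma_N]_*$ on $\Om$ has Galois group $S_{\omega_k}$ over $\Q$,
\item $\Theta_k$ is a root of this polynomial, and so has degree $\omega_k$ over $\Q$, and
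\item $\rad(\Gamma_N,\Lam)<\Theta_k$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Theorem \ref{thm:dense} and \cite[Proposition 2.2]{Borel}, there is a finite list of pairs for which the map $\varphi(t)=\prod_iR_{a_ib_i}(t_i)$ to $\GL(W_\C)$ is dominant. Lengthening the list preserves this. So we may assume that it works for every $k$ and that it contains every pair.

Fix $k$. The values of $\varphi$ at points where it is a submersion contain a dense open set, and every matrix in $\GL(W_\C)$ is a product of two elements of this set. So $\Phi(t,t')=\varphi(t)\varphi(t')$ is a submersion at some point where its value is the companion matrix of $(X-1)^{\omega_k}$. The map taking $(t,t')$ to the characteristic polynomial of $\Phi(t,t')$ is then a submersion at that point too. Every permutation of the roots is the monodromy of an arbitrarily small loop of polynomials near $(X-1)^{\omega_k}$. Hence $\det(X-\Phi(t,t'))\in\Q[t,t'][X]$ has Galois group $S_{\omega_k}$ over $\C(t,t')$, and so over $\Q(t,t')$.

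By Hilbert's irreducibility theorem, the integer points where the Galois group drops have density zero \cite[Sections 3.3 and 3.4]{Serre}. Choose integers $t_i,t_i'\ge2$ that avoid these sets for all $k$, and let $\Gamma_N$ be the corresponding composite of power correspondences. It satisfies (i) by Theorem \ref{thm:R} and Proposition \ref{prop:power}.

The map $\pi_2$ of $\Gamma_N$ is an open immersion, and the same holds for its iterates. So all of them are connected, and $\Gamma_N$ maps isomorphically onto a component of a Hurwitz space. The covers in this component preserve each label, are branched only over $\bP$, and are critical at every point of $\bP$. So their postcritical set is $\bP$.

(ii) Each $\kappa_k^U$ is nonnegative on effective cycles, since it is the pushforward of a power of a nef class along a flat family of curves. So the closed cone in $W_\R$ spanned by effective classes contains no line. It has nonempty interior and is preserved by $[\Gamma_N]_*$. By the Perron--Frobenius theorem for cones, the spectral radius $\Theta_k$ is an eigenvalue on $\Om$.

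(iii) For $k=1$ we have $\Lam=0$. Suppose (iii) fails for some $k\ge2$. By Corollary \ref{cor:gap}, $\Theta_2=\Theta_1^2/\Theta_0$, where $\Theta_0$ is an integer. Since $1<\omega_2<\omega_1$, part (ii) gives $\Q\subsetneq\Q(\Theta_2)\subsetneq\Q(\Theta_1)$. This contradicts (i), because a point stabilizer in a symmetric group is a maximal subgroup.
\end{proof}

\begin{thm}\label{thm:quotient}
Let $1\le k\le n-1$, and let $Y\subseteq H_{2k}(\Mbar_{0,N},\R)$ be a subspace invariant under all dominant Hurwitz correspondences. Then $\Theta_k=\rad(\Gamma,H_{2k}(\Mbar_{0,N},\R)/Y)$ for all such $\Gamma$ if and only if $Y\subseteq\Lam\otimes\R$.
\end{thm}

\begin{proof}
If $Y\subseteq\Lam\otimes\R$, apply Theorem \ref{thm:R}. Otherwise $Y$ surjects onto $\Om\otimes\R$, by Lemma \ref{lem:irred}. Then $H_{2k}(\Mbar_{0,N},\R)/Y$ is a quotient of $\Lam\otimes\R$. By Theorem \ref{thm:generic}(iii), the spectral radius of $\Gamma_N$ on it is less than $\Theta_k$.
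\end{proof}

\begin{cor}\label{cor:models}
Let $1\le k\le n-1$. If $\Gamma_N$ is $k$-stable on a smooth projective variety $X$ birational to $\M_{0,N}$, then $h^{k,k}(X)\ge\omega_k$.
\end{cor}

\begin{proof}
Compute the positive integers $\deg_k(\Gamma_N^m)$ with an ample class on $X$. They satisfy a linear recurrence of order $h^{k,k}(X)$. So their generating function is rational over $\Q$, with denominator of degree at most $h^{k,k}(X)$. By Pringsheim's theorem it has a pole at its radius of convergence $1/\Theta_k$, which has degree $\omega_k$.
\end{proof}

For $k\ge n/2$ this lower bound is attained by $X_N^\dagger$ \cite[Corollary 10.11]{R1}. For $k=1$ it is attained by $\Mbar_{0,N}$.

\section{Alternate compactifications for $k<n/2$}\label{sec:compact}

In this section $1\le k<n/2$, so that $N\ge2k+4\ge6$.

\subsection{Contractions of $\Mbar_{0,N}$}

\begin{prop}\label{prop:Q2}
Let $\rho:\Mbar_{0,N}\to X$ be a birational morphism to a normal projective variety. If the kernel of $\rho_*$ on $H_{2k}$ is $\Lam$, then $k=1$ and $\rho$ is an isomorphism.
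\end{prop}

\begin{proof}
If $k=1$, then $\rho$ contracts no curve, so it is an isomorphism. Suppose $k\ge2$, and let $L$ be the pullback of an ample class. Since $N\ge2k+4$, there is a stratum $A\times B$ with $A\cong B\cong\Mbar_{0,k+3}$. On it $L=L_A+L_B$. The type I strata $A\times\mathrm{pt}$ and $\mathrm{pt}\times B$ are not contracted, so $L_A^k>0$ and $L_B^k>0$.

Strata span the homology of $A$ and of $B$. So there are strata $A'\subset A$ and $B'\subset B$, of dimensions $1$ and $k-1$, with $L_A\cdot A'\ne0$ and $L_B^{k-1}\cdot B'\ne0$. Then $A'\times B'$ has type II and $L^k\cdot(A'\times B')\ne0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:hassett}
Let $X$ be a Hassett space on which every dominant Hurwitz correspondence is $k$-stable. Then $\rho:\Mbar_{0,N}\to X$ is an isomorphism.
\end{thm}

\begin{proof}
\textit{Step 1. Every set of $k+2$ points is heavy.}

Let $g=[\Gamma_N]_*$ on $H_{2k}(\Mbar_{0,N})$, and let $g_X=\rho_*g\rho^*$. Stability says that $g_X^m=\rho_*g^m\rho^*$ for all $m\ge0$, and implies that $g_X$ has spectral radius $\Theta_k$. Let $F$ be the minimal polynomial of $\Theta_k$. By Theorem \ref{thm:generic}, $H_{2k}(\Mbar_{0,N})=\ker F(g)\oplus\Lam$, and the projection onto the first summand is $q(g)$ for a rational polynomial $q$.

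The operator $q(g_X)=\rho_*q(g)\rho^*$ is nonzero. Otherwise $g_X^m=\rho_*g^m(1-q(g))\rho^*$ would grow at a rate less than $\Theta_k$. Its image is a rational $g_X$-invariant subspace killed by $F(g_X)$, so it has dimension at least $\omega_k$. Hence $\rho^*H_{2k}(X)$ surjects onto $\Om$. For $\abs S=k+2$ the coefficient of $x^S$ in $w_S$ is $1$, so $S$ is heavy by Lemma \ref{lem:light}.

\smallskip
\noindent\textit{Step 2. Reduction to curves.}

Suppose $\rho$ is not an isomorphism. Then there is a light triple $I=\{a,b,i\}$, and $k\ge2$ by Step 1. Take $k+2$ points outside $I$. Let $V$ be a heavy subset of $k+1$ of them if there is one, and all of them otherwise. Both $V$ and $\bP\setminus V$ are heavy.

Write $D_V=M_1\times M_2$, where $M_1$ carries $V$. Then $D_V$ is the pullback of a divisor $X_1\times X_2\subset X$, where $X_1,X_2$ are Hassett spaces in which the node has weight $1$. The map $\rho$ restricts to $\rho_1\times\rho_2$. Let $L$ be ample on $X$, restricting to $L_1+L_2$. Set $\gamma=\rho_1^*L_1^{\abs V-k-1}\in H_{2k-2}(M_1)$, and define
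\[
\jmath:H_2(M_2)\to H_{2k}(\Mbar_{0,N}),\qquad\jmath(\beta)=\gamma\times\beta .
\]
Put $\varepsilon=\rho^*\rho_*-1$ and $\varepsilon_2=\rho_2^*(\rho_2)_*-1$. Then $\jmath$ maps $\rho_2^*H_2(X_2)$ into $\rho^*H_{2k}(X)$, and $\varepsilon\jmath=\jmath\varepsilon_2$.

Let $R$ and $R_2$ be the pushforwards by $\Gamma_{ab}(d)$ on $\Mbar_{0,N}$ and on $M_2$, with $d=N$. Let $K\subseteq\ker\rho_*$ be spanned by the $k$-dimensional classes $\gamma'\times\beta'$ on divisors $D_S$, where $S\subseteq V$ is light and $\gamma'$ is a positive-dimensional class on the factor carrying $S$.

For any $S\subseteq V$, the side of a curve in $D_S$ that carries $S$ is covered by disjoint copies of itself. On each component of $\pi_1^{-1}(D_S)$, the set $S$ is divided among these copies into parts $S_1,\ldots,S_r$. That component sends $\gamma'\times\beta'$ to a product, one factor of which is the image of $\gamma'$ in $\prod_{\abs{S_l}\ge2}\Mbar_{0,\abs{S_l}+1}$. This shows that $RK\subseteq K$. It also shows that
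\[
R\jmath(\beta)\equiv\jmath(R_2\beta)\pmod K .
\]
Indeed, the component with $r=1$ contributes $\jmath(R_2\beta)$. On the others, the image of $\gamma$ vanishes for dimension reasons if $\abs V=k+1$, and all the parts are light if $\abs V=k+2$.

Stability gives $\rho_*R\varepsilon R\rho^*=0$. Therefore $\rho_*\jmath(R_2\varepsilon_2R_2\rho_2^*\beta)=0$ for all $\beta\in H_2(X_2)$. Pairing with $L^k$ and taking adjoints, we obtain an identity of divisor classes:
\begin{equation}\label{eq:defect}
(\rho_2)_*R_2^*\,\varepsilon_2\,R_2^*\,\rho_2^*L_2=0 .
\end{equation}

\smallskip
\noindent\textit{Step 3. The left side of \eqref{eq:defect} is effective and nonzero.}

We may take $L_2$ very ample. A general member gives an effective divisor $Z$ in the class $R_2^*\rho_2^*L_2$ with no boundary components. So $Z'=\rho_2^*(\rho_2)_*Z-Z$ is effective.

Let $B=\Mbar_{0,4}\times\mathrm{pt}$ be a general curve in $D_I\subset M_2$ along which only the side carrying $I$ moves. It is contracted by $\rho_2$. Placing the labels outside $I$ on distinct copies of the other side shows that the effective cycle $R_2[B]$ contains a curve meeting the interior of $M_2$. Hence $Z\cdot B>0$ and $Z'\cdot B<0$. The curves $B$ cover $D_I$, so $Z'$ contains $D_I$.

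Over a general point of $D_{\{a,b\}}$, place $i$ on one copy and all remaining labels on another. The source then lies in $D_I$. So the effective divisor $R_2^*Z'$ contains $D_{\{a,b\}}$, which $\rho_2$ does not contract. This contradicts \eqref{eq:defect}.
\end{proof}

\subsection{A blow-up of $\Mbar_{0,N}$}

\begin{thm}\label{thm:blowup}
For $N\ge6$ there is a nonempty finite set $O\subset\Delta$ such that every dominant Hurwitz correspondence is $j$-stable, for all $j$, on the blow-up $X$ of $\Mbar_{0,N}$ at $O$.
\end{thm}

\begin{proof}
Call a set $\Sigma\subset\PP^1$ of $N-1$ points \emph{exceptional} if some rational function $f$ of degree at least $2$ satisfies $f(\Sigma)\subseteq\Sigma$ and has all its critical values in $\Sigma$. Such an $f$ is postcritically finite, and $\Sigma$ consists of preperiodic points. By Thurston rigidity \cite{DH}, up to conjugacy the postcritically finite maps form countably many points and countably many one-parameter Latt\`es families. So the exceptional sets lie on countably many curves in $\M_{0,N-1}$, which has dimension at least $2$.

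Choose $\Sigma$ very general. Let $O$ be the set of stable curves having a \emph{main component} that is isomorphic, with its special points, to $(\PP^1,\Sigma)$. The other component of such a curve carries two labels. Then $\Sigma$ is not exceptional. Also $\pi_2^{-1}(O)\subset\Gbar$ is finite for each of the countably many dominant $\Gamma$, because the locus over which $\pi_2$ has infinite fibers has codimension at least $2$.

For $p\in\Mbar_{0,N}$ let $\Gamma(p)$ be the effective zero-cycle $(\pi_2)_*\pi_1^*[p]$. It depends continuously on $p$, so the identity $(\Gamma'\circ\Gamma)(p)=\Gamma'(\Gamma(p))$ extends from the interior to all $p$. For $p,p'\in O$, let $\nu_\Gamma(p',p)$ be the multiplicity of $p'$ in $\Gamma(p)$.

\smallskip
\noindent\textit{Step 1. $\nu_{\Gamma'\circ\Gamma}=\nu_{\Gamma'}\nu_\Gamma$ as matrices indexed by $O$.}

If $q$ occurs in $\Gamma(p)$, then each component of $q$ covers a component of $p$. This cover sends special points to special points, and is branched only over special points. Suppose that $p\in O$, and that $p''\in O$ occurs in $\Gamma'(q)$. Composing, the main component of $p''$ covers a component of $p$ in the same way. Identify the latter with $\PP^1$ so that its special points lie in $\Sigma$. Since $\Sigma$ is not exceptional, the composite has degree one. So both covers are isomorphisms, and both are bijective on special points. Hence $q\in O$, which proves Step 1.

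\smallskip
\noindent\textit{Step 2. The local form of $\Gamma$ between points of $O$.}

Let $x\in\Gbar$, with $p=\pi_1(x)$ and $p'=\pi_2(x)$ in $O$. As in Step 1, the main component of $p'$ maps isomorphically to that of $p$. So, in the fully marked source, it has one node, of local degree one. Choose coordinates $(u_1,\ldots,u_{n-1},t)$ at $p$, with $t$ the smoothing parameter. Over the subscheme $\{t=0\}$ of $\Gbar$ this node persists, and the cover identifies the main components of source and target. So on this subscheme $\pi_2$ equals $\pi_1$ followed by a relabeling.

Transport the coordinates to $p'$ by the relabeling, and call them $(u',t')$. In $\mathcal O_{\Gbar,x}$ we then have $u_i'\equiv u_i$ and $t'\equiv0$ modulo $t$. Let $\mathfrak a=(u,t)$ and $\mathfrak a'=(u',t')$, and let $1\le j\le n-1$. The congruences show that $n-j$ general linear combinations of $u,t$, together with $j$ general linear combinations of $u',t'$, generate $\mathfrak a$. By \cite{Teissier}, the mixed multiplicity $e(\mathfrak a^{[n-j]},\mathfrak a'^{[j]})$ is therefore the colength of $\mathfrak a$. This is the local degree of $\pi_1$ at $x$.

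\smallskip
\noindent\textit{Step 3. The action on $X$.}

Let $E_p\subset X$ be the exceptional divisors. Then $H_{2j}(X)=H_{2j}(\Mbar_{0,N})\oplus\bigoplus_p\Q\,E_p^{n-j}$. The action of $\Gamma$ is determined by the numbers $\pi_1^*\alpha\cdot\pi_2^*\beta$, computed on a modification of $\Gbar$ over the finite set $\pi_1^{-1}(O)\cup\pi_2^{-1}(O)$.

If $\alpha$ and $\beta$ both come from $\Mbar_{0,N}$, the number is the same as on $\Gbar$. If one comes from $\Mbar_{0,N}$ and the other is exceptional, it is zero, since the second is supported over finitely many points of $\Gbar$. If $\alpha=E_p^{n-j}$ and $\beta=E_{p'}^j$, it is $(-1)^{n-1}$ times the sum of the mixed multiplicities in Step 2 \cite[Section 1.6.B]{Laz}. That is, it equals $\nu_\Gamma(p',p)\,E_{p'}^n$.

So $\Gamma$ acts on $H_{2j}(X)$ as $[\Gamma]_*\oplus\nu_\Gamma$. This respects composition, by Theorem \ref{thm:R} and Step 1. Stability for $j=0$ and $j=n$ is automatic.
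\end{proof}

\end{document}
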